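\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Monochromatic odd cycles by double counting]{Short monochromatic odd cycles by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gir\~ao and Hunter proved that whenever the edges of $K_{2^q+1}$ are coloured with $q$ colours, some colour contains an odd cycle of length at most $2^q/q^{1-o(1)}$. We give a one-page proof of their theorem, with the explicit bound $2^{q+1}\log_2(3q+1)/q$ for every $q\ge 1$. It consists of one extremal choice, one double count and Jensen's inequality.
\end{abstract}

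\maketitle

\section{Introduction}

Ramsey problems for odd cycles change character according to which parameter is large. Write $R_q(H)$ for the least $N$ such that every $q$-edge-colouring of $K_N$ has a monochromatic copy of $H$. When $q$ is fixed and $\ell$ is large, Jenssen and Skokan~\cite{JS} found the exact value $R_q(C_{2\ell+1})=2^q\ell+1$. When $\ell$ is fixed and $q$ grows, much less is known. Axenovich, Cames van Batenburg, Janzer, Michel and Rundstr\"om~\cite{ACJMR} proved the upper bound $(4\ell-2)^qq^{q/\ell}+1$ (see \cite{MMPZ,HYC} for refinements), and Steiner~\cite{Steiner}, extending a construction of OpenAI for triangles, showed that the growth is superexponential.

If an odd cycle of any length will do, the threshold is classical: $q$ bipartite graphs can cover the edges of $K_{2^q}$, but not those of $K_{2^q+1}$. Erd\H{o}s and Graham~\cite{EG} asked how short a cycle can be guaranteed at this threshold.

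\begin{problem}\label{prob}
Estimate the least integer $L(q)$ such that, in every $q$-edge-colouring of $K_{2^q+1}$, some colour contains an odd cycle with at most $L(q)$ vertices.
\end{problem}

\noindent The best known lower bound, $L(q)\ge 2^{\Omega(\sqrt{\log q})}$, is due to Day and Johnson~\cite{DJ}. Gir\~ao and Hunter~\cite[Theorem~1.2]{GH} were the first to show that $L(q)=o(2^q)$, saving a factor of $q^{1-o(1)}$. Their proof is an induction on $q$ which combines a decomposition of each colour into bipartite pieces of small radius, a lemma for shortening cycles through these pieces, and a random choice of sides. Janzer and Yip~\cite{JY} then obtained the much stronger bound $L(q)=O(q^{3/2}2^{q/2})$, using two dual descriptions of the Lov\'asz theta function and a spectral estimate based on Chebyshev polynomials. Their method was extended by Luo and Xu~\cite{LX}.

The purpose of this note is to give a short elementary proof of the Gir\~ao--Hunter theorem, in a slightly sharper form.

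\begin{theorem}\label{thm:main}
For every $q\ge 1$, every $q$-edge-colouring of $K_{2^q+1}$ has a monochromatic odd cycle of length at most
\[
\frac{2^{q+1}\log_2(3q+1)}{q}.
\]
In particular, for every $\varepsilon>0$ we have $L(q)\le (2^q+1)/q^{1-\varepsilon}$ for all sufficiently large $q$.
\end{theorem}

\noindent We give weight $2^{-d}$ to a vertex that meets $d$ colours, and work in a minimal clique of total weight greater than $1$. These weights are familiar from Hansel's lemma~\cite{Hansel,KS}, and they also occur in \cite[Lemma~2.3]{GH}. The device of deleting vertices so that the survivors lose colours and gain weight is taken from Axenovich et al.~\cite{ACJMR}, who use a base larger than $2$ and remark that their result says nothing about Problem~\ref{prob}. Huang, Yang and Chen~\cite{HYC} apply it, in one case of their argument, to the neighbourhood of a vertex in a single colour. From \cite{GH} we keep the underlying idea that a long shortest odd cycle makes its colour sparse at many vertices, whereas a typical vertex cannot be sparse in many colours.

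The new step is to delete the neighbourhoods of one vertex in several colours at once, and to sum the resulting inequality along shortest odd cycles. With this step there is no need to decompose the colour classes or to make them bipartite, and there are no parameters to choose.

\section{Preliminary lemmas}

Our first lemma is folklore; a version of it is a standard step in proofs of the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES} for triangles. We write $|C|$ for the length of a cycle $C$.

\begin{lemma}\label{lem:three}
If $C$ is a shortest odd cycle in a graph $G$, then every vertex of $G$ has at most three neighbours on $C$.
\end{lemma}

\begin{proof}
Four neighbours of a vertex $u$ would cut $C$ into four paths, each of length at most $|C|-3$. One of these has odd length, and joining its ends to $u$ gives an odd closed walk of length at most $|C|-1$. This walk contains an odd cycle shorter than $C$, a contradiction.
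\end{proof}

Now consider an edge-coloured complete graph on a finite set $V$. For $v\in U\subseteq V$, let $d_U(v)$ be the number of distinct colours on the edges from $v$ to the rest of $U$, and put
\[
W(U)\coloneqq\sum_{v\in U}2^{-d_U(v)}.
\]

\begin{lemma}\label{lem:minimal}
Let $U\subseteq V$ be minimal under inclusion subject to $W(U)>1$. Write $w(v)\coloneqq 2^{-d_U(v)}$ for $v\in U$, and $w(X)\coloneqq\sum_{v\in X}w(v)$ for $X\subseteq U$. Let $G_i$ be the graph on $U$ formed by the edges of colour $i$, and let $N_i(v)$ be the neighbourhood of $v$ in $G_i$. Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w(U)\le 2$.
\item Every $G_i$ with at least one edge contains an odd cycle.
\item If $v\in U$ and $T$ is a set of colours with $N_i(v)\ne\emptyset$ for all $i\in T$, then
\[
(2^{|T|}-1)\,w(v)\le\sum_{i\in T}w(N_i(v)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
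Delete a non-empty set $X$ from $U$ and recompute the weights. A remaining vertex that loses $s\ge 0$ colours has its weight multiplied by $2^s$. Let $\Delta\ge 0$ be the total weight gained by the remaining vertices. By minimality,
\begin{equation}\label{eq:delete}
w(U)-w(X)+\Delta=W(U\setminus X)\le 1.
\end{equation}
As $w(U)>1$, it follows that $\Delta<w(X)$. We make three choices of $X$.

For (i), let $X$ consist of a single vertex $v$. Then \eqref{eq:delete} gives $w(U)\le 1+w(v)\le 2$.

For (ii), suppose that $G_i$ is bipartite and has an edge. Split its non-isolated vertices into two independent sets $A$ and $B$ with $w(A)\ge w(B)$; both are non-empty. Take $X=B$. Every vertex of $A$ loses colour $i$, so $\Delta\ge w(A)\ge w(X)$, a contradiction.

For (iii), we may assume that $T\ne\emptyset$. Take $X=\bigcup_{i\in T}N_i(v)$. The vertex $v$ remains and loses every colour in $T$, so $(2^{|T|}-1)w(v)\le\Delta<w(X)$.
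\end{proof}

\section{Proof of main theorem}

Fix a $q$-edge-colouring of the complete graph on a set $V$ of $2^q+1$ vertices. Since $W(V)\ge(2^q+1)2^{-q}>1$, there is a set $U$ as in Lemma~\ref{lem:minimal}, and we use the notation of that lemma. Sets with at most one vertex have $W\le 1$, so $U$ spans an edge. Label the colours appearing inside $U$ as $1,\dots,r$. Then $1\le r\le q$, and $w(v)\ge 2^{-r}$ for all $v\in U$.

By (ii), we can choose a shortest odd cycle $C_i$ in $G_i$ for each $i\le r$. Let $t(v)$ be the number of these cycles that pass through $v$. Apply (iii) to each $v\in U$ with $T=\{i:v\in C_i\}$, and sum over $v$. This gives
\[
\sum_{v\in U}(2^{t(v)}-1)\,w(v)\le\sum_{i=1}^r\sum_{v\in C_i}w(N_i(v))\le 3r\,w(U),
\]
where the second inequality holds because, by Lemma~\ref{lem:three}, each inner sum counts the weight of any given vertex at most three times.

Thus the average of $2^{t(v)}$, weighted by $w$, is at most $3r+1$. By Jensen's inequality, the weighted average of $t(v)$ is at most $\log_2(3r+1)$. Using $w(v)\ge 2^{-r}$ and then (i), we get
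\[
\sum_{i=1}^r|C_i|=\sum_{v\in U}t(v)\le 2^r\sum_{v\in U}t(v)\,w(v)\le 2^{r+1}\log_2(3r+1).
\]
As $2^r/r$ is non-decreasing on the positive integers, some $C_i$ has length at most
\[
\frac{2^{r+1}\log_2(3r+1)}{r}\le\frac{2^{q+1}\log_2(3q+1)}{q}.
\]
The second assertion of Theorem~\ref{thm:main} follows, since $2\log_2(3q+1)\le q^{\varepsilon}$ for all sufficiently large $q$. \qed

\section{Concluding remarks}

The number of vertices entered the proof only through the inequality $W(V)>1$. The same argument therefore proves the following statement, which also applies to smaller complete graphs in which many vertices miss some colours.

\begin{proposition}
Suppose that the edges of a complete graph are coloured with $q$ colours, and let $d(v)$ be the number of colours at the vertex $v$. If $\sum_v2^{-d(v)}>1$, then there is a monochromatic odd cycle of length at most $2^{q+1}\log_2(3q+1)/q$.
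\end{proposition}

Theorem~\ref{thm:main} replaces the factor $q^{\varepsilon}$ in \cite{GH} by $O(\log q)$, but for large $q$ it is far weaker than the bound of Janzer and Yip. Our saving comes from showing that the cycles $C_i$ cannot overlap much, and $q$ cycles of length at most $2^q/q$ need not overlap at all. It would be interesting to find an equally elementary proof that $L(q)=O(c^q)$ for some $c<2$.

\end{document}
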